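\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\blank}{\hspace{0.04cm}\rule{2.4mm}{.4pt}\hspace{0.04cm}}
\newcommand{\ot}{\mathbin{\overset{\rightharpoondown}{\otimes}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\injt}{\mathfrak{s}}
\newcommand{\injc}{\mathfrak{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ab}{\mathrm{Ab}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
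\DeclareMathOperator{\fp}{fp}

\begin{document}

\title[The duality between torsion and cotorsion]{(Co)torsion and the Auslander-Gruson-Jensen functor: an elementary proof of the duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martsinkovsky and Russell proved that the Auslander-Gruson-Jensen functor takes cotorsion to torsion over any ring, and that its right adjoint takes torsion to cotorsion when the ring has a finitely presented injective envelope. A short proof of this duality is given, using only Yoneda's lemma and the right-exactness of the tensor product. The two directions are instances of the same computation: one is performed on the injective envelope, the other on a universal torsion element. It is also shown that the finiteness condition is necessary for the duality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the torsion functor $\injt$ and the cotorsion functor $\injc$, which Martsinkovsky and Russell~\cite{MR-2} defined over an arbitrary ring $\Lambda$. Their main result connects the two by means of the Auslander-Gruson-Jensen functor $D_A$ and its right adjoint $D_R$:
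\[
D_A(\injc)\simeq\injt \qquad\text{and}\qquad D_R(\injt)\simeq\injc .
\]
The first isomorphism holds over any ring, and the second holds when the injective envelope of $\Lambda$ is finitely presented. The original proof depends on Auslander's theory of coherent functors~\cite{A66}, the duality theorem of Auslander and Gruson-Jensen~\cite{A86,GJ}, and its extension by Dean and Russell~\cite{DR}. Our goal is to prove both isomorphisms, in the same generality, without any of these results.

In Section~\ref{S:elements}, we recall the definitions and express them in terms of elements. As a by-product, we obtain a short proof that $\injt$ is a radical.

In Section~\ref{S:AGJ}, we prove the first isomorphism in its general form, where the ring is replaced by an arbitrary module. This is the easy direction. The argument in~\cite{MR-2} is already brief, and we only replace its appeal to the exactness of $D_A$ by Yoneda's lemma.

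The main simplification is in Section~\ref{S:FPE}. A matrix presenting the injective envelope yields a module $T$ and an element $t\in T$ whose homomorphic images are exactly the torsion elements. The same application of Yoneda's lemma then identifies $D_R(\injt)(C)$ with the group of tensors $t\otimes c$, and the matrix shows that this group is $\injc(C)$. The idea of reading one matrix from both sides comes from the elementary duality of Prest and Herzog~\cite{P-88,H}. Rothmaler~\cite[Section 3.6]{Ro}, reporting on joint work with Martsinkovsky, has already applied that duality to describe $\injt$. We use no results of that theory; Remarks~\ref{R:pp} and~\ref{R:compare} give a detailed comparison. We finish by proving that the second isomorphism forces the injective envelope to be finitely presented, a converse we have not found in the literature.

The proof of the duality consists of Lemmas~\ref{L:Yoneda} and~\ref{L:swap} and Theorems~\ref{T:DA} and~\ref{T:DR}. It is independent of all other results in the paper.

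\section{Torsion and cotorsion in terms of elements}\label{S:elements}

Throughout, $\Lambda$ is an associative ring with identity, tensor products are taken over $\Lambda$, and functors are additive. The letter $M$ stands for a right module, and $B$ and $C$ for left modules. We write $(X,Y)$ for the group of homomorphisms, or of natural transformations, from $X$ to $Y$.

Let $\iota_B:B\to I_B$ be an injective envelope. The injective stabilization of the tensor product and Hom modulo injectives are given by
\begin{equation}\label{Eq:stab}
M\ot B:=\Ker(M\otimes\iota_B)
\qquad\text{and}\qquad
(\overline{B,C}):=\Coker(\iota_B,C).
\end{equation}

\begin{definition}[\cite{MR-2}]
The torsion of $M$ is $\injt(M):=M\ot\Lambda$, and the cotorsion of $C$ is $\injc(C):=(\overline{\Lambda,C})$. If $\injc(C)=0$, then $C$ is called cotorsion-free.
\end{definition}

For $B={}_\Lambda\Lambda$, we write the envelope as $\iota:\Lambda\to I$ and set $e:=\iota(1)$. Identifying $M\otimes\Lambda$ with $M$ and $(\Lambda,C)$ with $C$, we have
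\begin{equation}\label{Eq:elements}
\begin{aligned}
\injt(M)&=\{a\in M \mid a\otimes e=0 \text{ in } M\otimes I\},\\
\injc(C)&=C/\{g(e)\mid g\in(I,C)\}.
\end{aligned}
\end{equation}
Since $I$ is injective, each of its elements is of the form $g(e)$ for some $g\in(I,I)$. In other words, $\injc(I)=0$.

Nothing more is needed for the duality. Before turning to it, we record direct proofs of three companion results from~\cite{MR-2}. The first was obtained there by comparing $\injt$ with the Bass torsion and passing to filtered colimits.

\begin{proposition}
$\injt$ is a radical: $\injt(M)$ is a submodule of $M$, and $\injt(M/\injt(M))=0$.
\end{proposition}

\begin{proof}
Let $a\in\injt(M)$ and $y\in I$. Writing $y=g(e)$ with $g\in(I,I)$, we have $a\otimes y=(1\otimes g)(a\otimes e)=0$. Taking $y\in\Lambda e$ shows that $\injt(M)$ is a submodule. By right-exactness, $M\otimes I\to(M/\injt(M))\otimes I$ is an isomorphism. Hence an element of $M$ whose class in $M/\injt(M)$ is torsion already lies in $\injt(M)$.
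\end{proof}

The second is the Auslander-Reiten formula of~\cite[Proposition 9.7]{MR-1}, for which we recall the standard argument.

\begin{proposition}\label{P:AR}
Let $\Lambda$ be an algebra over a commutative ring $R$, let $\mathbf J$ be an injective $R$-module, and set $D_{\mathbf J}:=\Hom_R(\blank,\mathbf J)$. Then
\[
D_{\mathbf J}(M\ot B)\simeq(\overline{B,D_{\mathbf J}M}).
\]
In particular, $\injt(M)^+\simeq\injc(M^+)$ over any ring, where $M^+:=\Hom_\Z(M,\Q/\Z)$.
\end{proposition}

\begin{proof}
The exact contravariant functor $D_{\mathbf J}$ takes kernels to cokernels, and adjunction identifies $D_{\mathbf J}(M\otimes\iota_B)$ with $(\iota_B,D_{\mathbf J}M)$.
\end{proof}

The third was deduced in~\cite{MR-2} from the duality and the description of the kernel of $D_A$ in~\cite{DR}.

\begin{corollary}
${}_\Lambda\Lambda$ is absolutely pure if and only if all pure injective left modules are cotorsion-free.\footnote{The statement in~\cite[Section 4]{MR-2} places the two conditions on opposite sides. The proof given there has left modules in both, as we do.}
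\end{corollary}

\begin{proof}
As $\iota$ extends along every embedding of $\Lambda$, absolute purity amounts to the purity of $\iota$, i.e., to $\injt=0$. If $\iota$ is pure and $C$ is pure injective, then $(\iota,C)$ is onto, so $\injc(C)=0$. Conversely, character modules are pure injective. Thus, if $\injc$ vanishes on pure injectives, then $\injt(M)^+\simeq\injc(M^+)=0$ for all $M$, and $\injt=0$.
\end{proof}

\section{From cotorsion to torsion over arbitrary rings}\label{S:AGJ}

Let $\fp(\Mod(\Lambda^{op}),\ab)$ be the category of finitely presented functors on all left modules, i.e., of cokernels of transformations between covariant representable functors. Let $(\fmod(\Lambda),\ab)$ be the category of all functors on finitely presented right modules. For $F$ in the former and $G$ in the latter, the Auslander-Gruson-Jensen functor and its right adjoint are defined in~\cite[Sections 2 and 3]{DR} by
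\begin{equation}\label{Eq:D}
D_A(F)(M):=(F,M\otimes\blank)
\qquad\text{and}\qquad
D_R(G)(C):=(G,\blank\otimes C).
\end{equation}
We shall compute both from the following familiar form of Yoneda's lemma.

\begin{lemma}\label{L:Yoneda}
Let $f:X\to Y$ be a morphism in an additive category and $E$ a functor from that category to abelian groups. Evaluation at the class of $1_X$ is an isomorphism
\[
\big(\Coker(f,\blank),\,E\big)\simeq\Ker E(f),
\]
natural in $E$.
\end{lemma}

\begin{proof}
A transformation $(X,\blank)\to E$ is of the form $h\mapsto E(h)(x)$ for a unique $x\in E(X)$. It vanishes on all maps factoring through $f$ if and only if $E(f)(x)=0$.
\end{proof}

\begin{theorem}[{\cite[Section 4]{MR-2}}]\label{T:DA}
For any ring $\Lambda$ and any left module $B$,
\[
D_A(\overline{B,\blank})\simeq\blank\ot B .
\]
In particular, $D_A(\injc)\simeq\injt$.
\end{theorem}

\begin{proof}
In Lemma~\ref{L:Yoneda}, take $f:=\iota_B$ and $E:=M\otimes\blank$, and use~\eqref{Eq:stab}.
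\end{proof}

Notice that the proof applies to every $M$, finitely presented or not.

\begin{remark}\label{R:defs}
The formulas~\eqref{Eq:D} agree with the descriptions used in~\cite{MR-2}. There, $D_A$ is introduced as a zeroth derived functor, which by construction sends $\Coker(f,\blank)$ to $\Ker(\blank\otimes f)$. By Lemma~\ref{L:Yoneda}, this is the functor in~\eqref{Eq:D}. The functor $D_R$ is specified there by the adjunction $(F,D_R(G))\simeq(G,D_A(F))$. For the functors~\eqref{Eq:D} this is immediate, since each side is the group of biadditive maps $G(M)\times F(C)\to M\otimes C$ natural in $M$ and $C$. As $\injc$ is finitely presented by definition, Theorem~\ref{T:DR} below shows that it has the universal property required of the value of the adjoint at $\injt$. Thus not even the existence of the adjoint has to be assumed.
\end{remark}

\section{From torsion to cotorsion over FPE rings}\label{S:FPE}

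Following~\cite{MR-2}, we call $\Lambda$ left FPE if $I$ is finitely presented. Assume that this is the case. To use Lemma~\ref{L:Yoneda} again, we want to write $\injt$ as a cokernel.

Take a finite presentation of $I$, and adjoin the generator $e$ together with a relation expressing it through the other generators. Then $I$ is presented by generators $e,y_1,\dots,y_n$ and $m$ relations, which we write as
\begin{equation}\label{Eq:relations}
ue=Hy .
\end{equation}
Here $u\in\Lambda^m$ is a column, $H$ is an $m\times n$ matrix over $\Lambda$, and $y$ is the column of the $y_j$. Viewing columns as elements of free right modules, set
\[
T:=\Lambda^m/H\Lambda^n
\qquad\text{and}\qquad
t:=u+H\Lambda^n\in T .
\]
The pairs $(I,e)$ and $(T,t)$ play symmetric roles.

\begin{lemma}\label{L:swap}
Let $a\in M$ and $c\in C$. Then:
\begin{enumerate}
\item $a\otimes e=0$ in $M\otimes I$ if and only if $a=h(t)$ for some $h:T\to M$;
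\item $t\otimes c=0$ in $T\otimes C$ if and only if $c=g(e)$ for some $g:I\to C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By right-exactness, $M\otimes I$ is the quotient of $M\oplus M^n$ by the elements $(xu,-xH)$, where $x\in M^m$ is a row, and $a\otimes e$ is the class of $(a,0)$. So $a\otimes e=0$ if and only if $xH=0$ and $xu=a$ for some $x$. Such an $x$ is the same as a homomorphism $T\to M$ taking $t$ to $a$.

(2) Likewise, $T\otimes C=C^m/HC^n$, and $t\otimes c$ is the class of $uc$. So $t\otimes c=0$ if and only if $uc=Hz$ for some column $z\in C^n$. By~\eqref{Eq:relations}, such a $z$ is the same as a homomorphism $I\to C$ taking $e$ to $c$.
\end{proof}

\begin{theorem}[{\cite[Section 5]{MR-2}}]\label{T:DR}
If $\Lambda$ is left FPE, then $D_R(\injt)\simeq\injc$.
\end{theorem}

\begin{proof}
Let $p:T\to T/t\Lambda$ be the projection, a morphism in $\fmod(\Lambda)$. By Lemma~\ref{L:swap}(1), the rule $h\mapsto h(t)$ defines an epimorphism $(T,\blank)\to\injt$. Its kernel consists of the maps factoring through $p$, and so $\injt\simeq\Coker(p,\blank)$. Therefore, naturally in $C$,
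\[
D_R(\injt)(C)=(\injt,\blank\otimes C)\simeq\Ker(p\otimes C)=\{t\otimes c\mid c\in C\}\simeq\injc(C).
\]
The first isomorphism is Lemma~\ref{L:Yoneda}. The equality after it comes from tensoring the exact sequence $\Lambda\to T\to T/t\Lambda\to0$ with $C$. The last isomorphism is Lemma~\ref{L:swap}(2), combined with~\eqref{Eq:elements}.
\end{proof}

This completes the proof of the duality. The isomorphism just constructed sends the class of $c\in C$ to the transformation $a\mapsto a\otimes c$, so it does not depend on the chosen presentation.

Over an artin algebra, the injective envelope of the ring on either side has finite length and is therefore finitely presented. Hence we have

\begin{corollary}
Over an artin algebra, $D_A$ and $D_R$ interchange cotorsion on either side with torsion on the other. \qed
\end{corollary}

\begin{remark}\label{R:pp}
Lemma~\ref{L:swap} is not new in substance. In the language of the model theory of modules~\cite{P-09}, $(I,e)$ is a free realization of the pp formula $\varphi(v)=\exists z\,(uv=Hz)$, and $(T,t)$ is a free realization of its dual in the sense of Prest~\cite{P-88}. The lemma is the easy case of Herzog's criterion for the vanishing of a tensor~\cite{H} in which one factor comes with a finite presentation. The general criterion is used in~\cite[Section 3.6]{Ro} to describe $\injt$, over any ring, by a possibly infinite disjunction of pp formulas. The point of the present proof is that this easy case, together with Lemma~\ref{L:Yoneda}, already computes $D_R(\injt)$.
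\end{remark}

\begin{remark}\label{R:compare}
The proof in~\cite{MR-2} applies $D_R$ to the sequence
\[
0\lra\injt\lra\blank\otimes\Lambda\lra\blank\otimes I .
\]
Since $\injt$ appears here as a kernel, the exactness of the result is not formal: transformations defined on $\injt$ have to be extended to $\blank\otimes\Lambda$. This is handled by three prior results. The finitely presented functors on $\fmod(\Lambda)$ include the two tensor functors and are closed under kernels~\cite{A66}. On such functors, $D_R$ agrees with the Auslander-Gruson-Jensen duality~\cite{DR}. Finally, that duality is exact and sends $\blank\otimes X$ to $(X,\blank)$ for finitely presented $X$~\cite{A86,GJ}.

Other routes to the theorem can be assembled from the literature, and each also passes through a general theorem. One may use the identification of elementary duality with the Auslander-Gruson-Jensen duality~\cite[Section 10.3]{P-09}. One may use the recent matrix description of the latter by Ebrahimi, Hafezi, and Wei~\cite{EHW}, which rests on comparing two constructions of the free abelian category. Or one may use the computation of $D_RD_A$ by pure injective copresentations~\cite[Section 5]{DR}. In the proof above, $\injt$ is an explicit cokernel, and the extension problem reduces to the equality $\Ker(p\otimes C)=\{t\otimes c\mid c\in C\}$.
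\end{remark}

Now we drop the assumption on $I$. The next example shows that Theorem~\ref{T:DR} may then fail.

\begin{example}
Let $\Lambda:=\Z$. Then $\injt$ is the directed union of the $n$-torsion functors $(\Z/n\Z,\blank)$, and Yoneda's lemma gives $D_R(\injt)(C)\simeq\varprojlim C/nC$. Thus $D_R(\injt)(\Z)$ is the profinite completion of $\Z$, whereas $\injc(\Z)=\Z$.
\end{example}

In fact, the theorem fails over every ring which is not left FPE. To see this, we use the observation of Dean and Russell~\cite[Section 5]{DR} that functors of the form $D_R(G)$ are left-exact on pure exact sequences; the reason is recalled in the proof. We also use the standard fact~\cite[Theorem 4.89]{Lam} that a short exact sequence is pure if and only if every map from a finitely presented module to its last term lifts to its middle term.

\begin{theorem}\label{T:converse}
The following conditions on a ring $\Lambda$ are equivalent:
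\begin{itemize}
\item[a)] $\Lambda$ is left FPE;
\item[b)] $\injc\simeq D_R(\injt)$;
\item[c)] $\injc\simeq D_R(G)$ for some $G$ in $(\fmod(\Lambda),\ab)$;
\item[d)] $\injc(C')\to\injc(C)\to\injc(C'')$ is exact for every pure exact sequence $0\to C'\to C\to C''\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
The implication a) $\Rightarrow$ b) is Theorem~\ref{T:DR}, and b) $\Rightarrow$ c) is trivial. A pure exact sequence induces a short exact sequence of tensor product functors. Applying the left-exact functor $(G,\blank)$ to it proves c) $\Rightarrow$ d).

Assume d). Let $P$ be the direct sum of modules $X$ indexed by all maps $X\to I$, where $X$ runs through a set of representatives of the finitely presented left modules. The induced map $\pi:P\to I$ gives a pure exact sequence
\[
0\lra K\lra P\overset{\pi}\lra I\lra0 .
\]
Since $\injc(I)=0$, the map $\injc(K)\to\injc(P)$ is onto. By~\eqref{Eq:elements}, a preimage of $e$ in $P$ can then be written as $k+g(e)$, with $k\in K$ and $g:I\to P$. Thus $\pi g(e)=e$.

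Let $r:P\to P$ be the projection onto a finite subsum $P_0$ containing $g(e)$. The endomorphism $\pi rg$ of $I$ is the identity on the essential submodule $\Lambda e$, and is therefore monic. Its image is injective and essential in $I$, hence equal to $I$. So $\pi rg$ is an automorphism factoring through $P_0$. This makes $I$ a direct summand of the finitely presented module $P_0$, and a) follows.
\end{proof}

\end{document}
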